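\documentclass[pra,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Exact slow amplitude equations for nonlinear oscillators subject to arbitrary forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a weakly nonlinear oscillator with arbitrary additive or multiplicative forcing has an amplitude equation that is both exact and slow. A change of variables close to the identity turns the equation of motion, with no remainder, into a first-order equation that is analytic in the slow time, in a strip whose width does not depend on the small parameter. The forcing need not be periodic, smooth or mixing, or have a mean value; we only require a bound on the response of the linear oscillator. For bounded forcing the equation is the sum of a convergent power series, whose first term is a filtered form of the equation of Mayol, Toral and Mirasso, and the relation between the width of the strip and the size of the change of variables is optimal. Neishtadt's exponentially accurate averaging follows, and extends to aperiodic forcing. For white noise the equation holds realization by realization over exponentially long times, outside an event of exponentially small probability. For the noisy van der Pol--Duffing oscillator, the stationary moments of the new amplitude are rotationally symmetric up to exponentially small terms.
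\end{abstract}

\maketitle

\section{Introduction}

An amplitude equation replaces the fast motion of a weakly nonlinear oscillator by the motion of its envelope on the slow time $T_1=\epsilon t$ \cite{nayfeh,svm}. Mayol, Toral and Mirasso \cite{mtm} proposed a rule that produces such an equation for any forcing, including white noise. Their equation is of first order in $\epsilon$, comes with no error bound, and still contains the fast time $T_1/\epsilon$. In this paper we remove the error and the fast time together. For any bounded forcing, and any tolerance $\Delta$ between a multiple of $\epsilon$ and a small constant, we construct an amplitude that stays within $\Delta$ of the usual one and obeys a closed first-order equation \emph{exactly}. Written in the slow time, the right-hand side of this equation is analytic, and bounded uniformly in $\epsilon$, for $|\mathrm{Im}\,T_1|<c\Delta$. This width is optimal up to a constant factor. The construction also applies to rough forcing such as white noise.

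The sharpest earlier results need a special time dependence. For periodic forcing, Neishtadt \cite{neishtadt} reduced the time-dependent part of the equation to $O(e^{-c/\epsilon})$, and Sim\'o \cite{simo} obtained a stretched exponential for analytic quasiperiodic forcing with Diophantine frequencies. The work closest to ours is Treschev's continuous averaging \cite{treschev}, together with the theorems that embed an analytic map in a flow that is periodic and analytic in time \cite{kp,pt}. These results also make the time dependence analytic with no remainder, but in a periodic or quasiperiodic setting. For general forcing, classical averaging uses a long-time mean or a moving average and has an error of finite order \cite{svm}, while the exponential estimates of Refs.~\cite{gz,fw} assume that the aperiodic dependence is slow from the start. For noise, stochastic averaging gives convergence in law \cite{khas,bax}, in some cases uniformly in time \cite{hk,xz}, and stochastic normal forms give pathwise expansions that are formal or of finite order \cite{ai,roberts}. We know of no earlier exact, or exponentially accurate, slow equation for arbitrary forcing or for individual realizations of white noise.

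We borrow two ideas. One is to average along a piece of trajectory, as in local averaging \cite{svm}, in the discrete averaging of Gelfreich and Vieiro \cite{gv}, and in Kiran's treatment of a filter as a change of variables for periodic systems \cite{kiran}. The other is to solve a nonlinear Cauchy--Riemann problem by Newton's method, as in Webster's proof of the Newlander--Nirenberg theorem \cite{webster} and Forstneri\v{c}'s splitting lemma \cite{forstneric}. We apply it to the complexified time.

Section \ref{sec1} contains the construction, its deterministic consequences and the proof of optimality. Sections \ref{sec2} and \ref{sec3} treat additive and multiplicative white noise. Section \ref{sec4} summarizes the results and their limits.

\section{General theory}
\label{sec1}

We consider
\begin{equation}
\ddot x+x=\epsilon\,[\,g(x,\dot x)+f_1(t)+x f_2(t)\,], \label{osc}
\end{equation}
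where $g$ is a real polynomial. Our example is the van der Pol--Duffing oscillator, $g=k_1(1-x^2)\dot x-k_2x^3$. Each force is the derivative, in the sense of distributions, of a continuous function: $f_j=\dot F_j$. With $p=\dot x-\epsilon F_1-\epsilon xF_2$, Eq.~(\ref{osc}) means
\begin{equation}
\dot x=p+\epsilon F_1+\epsilon xF_2,\qquad \dot p=-x+\epsilon g(x,\dot x)-\epsilon F_2\dot x . \label{xp}
\end{equation}
This is an ordinary differential equation with continuous coefficients. For Brownian $F_j$ it gives the It\^o solution, which is also the Stratonovich one because $x$ is differentiable.

The amplitude $A=\frac12(x-i\dot x)e^{-it}$ satisfies $x=Ae^{it}+\bar Ae^{-it}$ and
\begin{equation}
\dot A=\epsilon X(A,t)-\frac{i\epsilon}{2}\left[e^{-it}f_1+(A+\bar Ae^{-2it})f_2\right],\qquad X=-\frac i2e^{-it}g . \label{A}
\end{equation}
The field $X$ is $2\pi$-periodic in $t$. We denote its mean by $X_0$. In the example,
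\begin{equation}
X_0(A)=\frac{k_1}{2}A(1-|A|^2)+\frac{3ik_2}{2}A|A|^2 .
\end{equation}
The equations of Ref.~\cite{mtm} are Eq.~(\ref{A}) with $X$ replaced by $X_0$.

\emph{Setting.} We identify $A$ with $z=(\mathrm{Re}\,A,\mathrm{Im}\,A)$ and allow the components of $z$ to be complex. The construction works in any dimension $d$. Let $D$ be the ball $|z|\le R$ in $\mathbb R^d$, and $D_r$ its open $r$-neighborhood in $\mathbb C^d$, with the Euclidean norm.

Let $\phi_{t,s}$ be the map $z(s)\mapsto z(t)$ of an equation with unique solutions. We assume that it is continuous in $(t,s,z)$, holomorphic in $z$, and real for real $z$. Let $u$ be a time-independent holomorphic vector field on $D_2$, real for real $z$, and write $e^{\tau u}$ for its flow at complex time $\tau$. Our only further hypothesis is that, for some window length $\ell$,
\begin{equation}
\ell\sup_{D_2}|u|\le\lambda,\qquad |\phi_{t,s}z-e^{(t-s)u}z|\le\mu\quad\text{for } z\in D_1,\ |t-s|\le\ell, \label{H}
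\end{equation}
where $\lambda,\mu\le\kappa$ and $\kappa$ is a small absolute constant. We write $\mu(s)$ for the best bound in the second inequality at fixed $s$. Until Theorem \ref{th1} we choose the unit of time so that $\ell=1$, and all constants are absolute.

We repeatedly use the following inversion rule. Let $w$ be holomorphic on $D_r$ with $|w|\le\rho/2$. Cauchy's estimate gives $\|\partial_zw\|\le1/2$ on the convex set $D_{r-\rho}$, so $\id+w$ is injective there. By the contraction principle it has a holomorphic inverse from $D_{r-2\rho}$ into $D_{r-\rho}$, which inherits any continuous or holomorphic dependence on parameters. Cauchy's estimate also shows that $\partial_ze^{\tau u}=I+O(\lambda)$ on $D_{3/2}$ for $|\tau|\le3$.

\emph{First step: complex time.} Write $\tau=t+iy$ and $\bar\partial=\frac12(\partial_t+i\partial_y)$, and let $S$ be the strip $|y|<1$. We look for a function $P(z,\tau)$, close to $z$, such that $P(z(t),\tau)$ is holomorphic in $\tau$ for every solution $z(t)$. Our first approximation, on $D_1\times S$, is
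\begin{equation}
P_0(z,\tau)=\frac12\int_{-1}^{1}e^{(iy-s)u}\phi_{t+s,t}z\,ds . \label{P0}
\end{equation}
Along a solution it becomes
\[
B_0(\tau)=P_0(z(t),\tau)=\frac12\int_{t-1}^{t+1}e^{(\tau-s)u}z(s)\,ds .
\]
This function is $C^1$, however rough $z(s)$ may be. The integrand is holomorphic in $\tau$, so only the limits contribute to $\bar\partial B_0$. Thus $\bar\partial B_0=\beta(z(t),\tau)$, where
\begin{equation}
\beta(z,\tau)=\frac14\left[e^{(iy-1)u}\phi_{t+1,t}z-e^{(iy+1)u}\phi_{t-1,t}z\right]. \label{beta}
\end{equation}
By Eq.~(\ref{H}), $|P_0-e^{iyu}z|+|\beta|\le C\mu(t)$. For small $\kappa$ the inversion rule, with $\rho=1/20$, defines $b_0=\beta\circ P_0^{-1}$ on $D_{9/10}\times S$. Here and below, inverses and compositions are taken in $z$ at fixed $\tau$. While $z(t)\in D_{3/4}$, we have the closed equation
\begin{equation}
\bar\partial B_0=b_0(B_0,\tau),\qquad |b_0|\le C\mu(t). \label{b0}
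\end{equation}

\emph{Second step: removal of $b_0$.} For a bounded continuous function $b$ on $S$ define
\begin{equation}
\mathcal Tb(\tau)=\int_SE(\tau-\tau')\,b(\tau')\,d^2\tau',\qquad E(\tau)=\frac{1}{2\sinh(\pi\tau/2)} .
\end{equation}
In $|\mathrm{Im}\,\tau|<2$ the kernel is $1/(\pi\tau)$ plus a holomorphic function. Hence $\bar\partial\mathcal Tb=b$ in the sense of distributions. The poles of $E$ are integrable and $E$ decays like $e^{-\pi|t|/2}$, so $\mathcal Tb$ is continuous and
\begin{equation}
C_E=\sup_{\tau\in S}\int_S|E(\tau-\tau')|\,e^{|t-t'|}\,d^2\tau'<\infty . \label{CE}
\end{equation}

Suppose that $\bar\partial B_n=b_n(B_n,\tau)$, with $b_n$ bounded, continuous, and holomorphic in $z$. Put
\begin{equation}
w_n=-\mathcal Tb_n,\qquad P_{n+1}=(\id+w_n)\circ P_n,\qquad b_{n+1}=(\partial_zw_n\,b_n)\circ(\id+w_n)^{-1}. \label{newton}
\end{equation}
Then $B_{n+1}=B_n+w_n(B_n,\tau)$ satisfies
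\begin{equation}
\bar\partial B_{n+1}=(b_n-b_n+\partial_zw_n\,b_n)(B_n,\tau)=b_{n+1}(B_{n+1},\tau). \label{chain}
\end{equation}
To justify the chain rule, mollify $B_n$ and $w_n$ separately in $\tau$. Since $w_n$ is holomorphic in $z$, the only derivatives that occur are $\bar\partial B_n$, $\bar\partial w_n$ and $\partial_zw_n$. They are continuous, so their mollifications converge locally uniformly.

To prove convergence, take $r_0=9/10$, $\rho_n=2^{-n}/40$ and $r_{n+1}=r_n-2\rho_n$, so that $r_n>4/5$. Let $m_n$ be the supremum of $|b_n|$ on $D_{r_n}\times S$, and let $q_n=2C_Em_n/\rho_n$. Then
\[
|w_n|\le q_n\rho_n/2\ \text{ on } D_{r_n},\qquad \|\partial_zw_n\|\le q_n/2\ \text{ on } D_{r_n-\rho_n}.
\]
If $q_n\le1$, the inversion rule defines $b_{n+1}$ on $D_{r_{n+1}}\times S$, and $m_{n+1}\le q_nm_n/2$. This says that
\begin{equation}
q_{n+1}\le q_n^2 .
\end{equation}
For small $\kappa$ we have $q_0\le C\mu\le1/2$, so the iteration continues indefinitely and $\sum_n\sup|w_n|\le C\mu$. All the $P_n$ therefore map $D_{3/4}$ into $D_{4/5}$, where Eq.~(\ref{chain}) is valid. They converge uniformly on $D_{3/4}\times S$ to a limit $P$, with
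\begin{equation}
|P-P_n|\le(C\mu)^{2^n}. \label{conv}
\end{equation}
Since $b_n\to0$ uniformly, $P(z(t),\tau)$ is annihilated by $\bar\partial$. By Weyl's lemma it is holomorphic in $\tau$, as required.

The estimate is also local in time. At each fixed $\tau$, Eq.~(\ref{newton}) gives $\sup_z|b_{n+1}|\le\frac14\sup_z|b_n|$. Hence $|b_n|\le C4^{-n}\mu(t)$, and Eq.~(\ref{CE}) yields
\begin{equation}
|P(z,\tau)-e^{iyu}z|\le C\sup_s e^{-|t-s|}\mu(s)\le C\mu . \label{local}
\end{equation}

\emph{Third step: the amplitude equation.} Fix $t_0$. For $z\in D_{7/10}$, $|t-t_0|<1$ and $|y|<1$, set
\begin{equation}
H(z,\tau)=P(\phi_{t,t_0}z,\tau)=e^{(\tau-t_0)u}z+O(\mu). \label{Hdef}
\end{equation}
This function is continuous and holomorphic in each variable, hence jointly holomorphic. Its inverse in $z$ is defined on $D_{3/5}$, with values in $D_{13/20}$. Put
\begin{equation}
G=(\partial_\tau H)\circ H^{-1}.
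\end{equation}
This definition does not depend on $t_0$. Indeed, $P(\cdot,\tau)$ is injective on $D_{7/10}$, so the condition $P(z(t),\tau)=B$ selects one solution, and $G(B,\tau)$ is the complex derivative of $P(z(t),\tau)$ along that solution.

For $|t-t_0|<1/2$ and $|y|<1/2$, Cauchy's estimate in $\tau$ applied to Eq.~(\ref{Hdef}) gives $\partial_\tau H=u(H)+O(\mu)$. Thus $G=u+O(\mu)$.

For real $t$ let $\Psi_t=P(\cdot,t)$. By construction, $B(t)=\Psi_t(z(t))$ solves $\dot B=G(B,t)$. By uniqueness, every solution of this equation in $D_{1/2}$ arises in this way. Each operation above respects the conjugation $(z,\tau)\mapsto(\bar z,\bar\tau)$, so $\Psi$ and $G$ are real for real arguments.

\emph{The leading term.} Suppose that a continuous function $V(z,t)$, holomorphic in $z\in D_1$, satisfies
\begin{equation}
|\phi_{t,s}z-e^{(t-s)u}z-V(z,t)+V(z,s)|\le\eta\le\mu,\qquad |t-s|\le\ell . \label{V}
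\end{equation}
Put $\eta'=\eta+\mu(\lambda+\mu)$. Away from the boundary of its domain, a holomorphic function of size $O(\mu)$ changes by $O(\eta')$ when its argument moves by $O(\lambda+\mu)$. With $\tilde V(z,t)=\frac12\int_{t-1}^{t+1}V(z,s)\,ds$, Eqs.~(\ref{P0}) and (\ref{beta}) therefore give
\[
P_0=e^{iyu}z+\tilde V-V+O(\eta'),\qquad b_0=\tfrac12\partial_t\tilde V+O(\eta').
\]
Now $\frac12\partial_t\tilde V=\bar\partial\tilde V$, and $\tilde V$ grows at most linearly. We may thus apply the Cauchy--Pompeiu formula on $S$ with the kernel $E$. Since $E(t\mp i)=\pm i/[2\cosh(\pi t/2)]$, it reads
\[
\tilde V-\mathcal T\bar\partial\tilde V=\int_{-\infty}^{\infty}\frac{\tilde V(z,s)\,ds}{2\cosh[\pi(\tau-s)/2]}=(K_1*V)(z,\tau).
\]
The filter and its Fourier transform are, for general $\ell$,
\begin{equation}
K_\ell(t)=\frac{1}{\pi\ell}\arctan\frac{\sinh(\pi/2)}{\cosh(\pi t/2\ell)},\qquad
\hat K_\ell(\omega)=\frac{\sin\ell\omega}{\ell\omega\,\cosh\ell\omega}. \label{K}
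\end{equation}
By Eq.~(\ref{conv}) with $n=1$,
\begin{align*}
P&=e^{iyu}z+(K_1*V)(z,\tau)-V(z,t)+O(\eta'),\\
H&=e^{(\tau-t_0)u}z+(K_1*V)(z,\tau)-V(z,t_0)+O(\eta').
\end{align*}
In the second line, $H$ and the explicit terms are holomorphic in $\tau$. The error is therefore holomorphic as well, and Cauchy's estimate allows us to differentiate it. This gives $G=u+\dot K_1*V+O(\eta')$. Restoring the unit of time, we have proved the following.

\begin{theorem}\label{th1}
Assume Eq.~(\ref{H}). There are holomorphic maps $\Psi_t$ on $D_{3/4}$, with inverses on $D_{3/5}$, and a field $G(B,t)$, holomorphic for $B\in D_{3/5}$ and $|\mathrm{Im}\,t|<\ell/2$, with the following properties.

(i) The change of variables $B=\Psi_t(z)$ takes the solutions in $D_{1/2}$ exactly to solutions of $\dot B=G(B,t)$, and conversely. Both $\Psi$ and $G$ are real for real arguments.

(ii) $|\Psi_t-\id|\le C\sup_se^{-|t-s|/\ell}\mu(s)\le C\mu$, and $|G-u|\le C\mu/\ell$.

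(iii) If Eq.~(\ref{V}) holds, then $\Psi_t=\id+K_\ell*V-V+O(\eta')$ and $G=u+\dot K_\ell*V+O(\eta'/\ell)$.

(iv) The construction commutes with time translations and with rotations of $\mathbb R^d$. It preserves holomorphic dependence on parameters.
\end{theorem}

Property (iv) holds because it holds for every step and the limit is uniform. For complex parameters the reality assumption is dropped; it was used only to prove that $\Psi$ and $G$ are real.

The bound on $\phi$ in Eq.~(\ref{H}) is also necessary, up to a constant and a reduction of the domain. If $\Psi$ and $G$ satisfy (i) and the uniform bounds in (ii), Gronwall's inequality puts the flow of $G$ within $C\mu$ of that of $u$ over a time $\ell$. The same then holds for $\phi_{t,s}$ on $D_{1/4}$.

\emph{Return to the oscillator.} From now on constants may depend on $g$ and $R$. Let $\Lambda_{t,s}$ be the solution map of Eq.~(\ref{A}) for the linear oscillator, $g=0$. It is affine, and we call its linear part $M_{t,s}$. The norm of an affine map is the norm of its linear part plus the length of its translation. We assume
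\begin{equation}
\|\Lambda_{t,s}-\id\|\le\nu,\qquad |t-s|\le\ell . \label{F1}
\end{equation}
Let $Y_t(A)$ be the integral from $0$ to $t$ of the forcing term of Eq.~(\ref{A}), with $A$ held fixed. To identify the leading term, and only for that purpose, we also assume
\begin{equation}
\|\Lambda_{t,s}-\id-Y_t+Y_s\|\le\nu^2,\qquad |t-s|\le\ell . \label{F2}
\end{equation}
The left-hand side vanishes for additive forcing. For bounded measurable forces, the Dyson series gives both conditions with $\nu=C\epsilon\ell\sup(|f_1|+|f_2|)$, provided this number is small.

Take $u=\epsilon X_0$, and let $\ell\ge1$, with $\epsilon\ell$ and $\nu$ small. Write $z(t)=\Lambda_{t,s}\chi(t)$, with $\chi(s)=z\in D_1$. Variation of constants, which is legitimate by Eq.~(\ref{xp}), gives
\[
\dot\chi=\epsilon M_{t,s}^{-1}X(\Lambda_{t,s}\chi,t)=\epsilon X(\chi,t)+O(\epsilon\nu).
\]
So $\chi$ exists for $|t-s|\le\ell$ and moves by $O(\epsilon\ell)$. The function $Z(z,t)=\int_0^t[X(z,r)-X_0(z)]\,dr$ is periodic in $t$. The variable $\chi_1=\chi-\epsilon Z(\chi,t)$ obeys $\dot\chi_1=u(\chi_1)+O(\epsilon(\epsilon+\nu))$. Applying Gronwall's inequality and undoing the two substitutions, we find
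\begin{equation}
\phi_{t,s}z=e^{(t-s)u}z+\epsilon[Z(z,t)-Z(z,s)]+(\Lambda_{t,s}z-z)+O\big(\epsilon\ell(\epsilon+\nu)\big). \label{phi}
\end{equation}
Thus Eq.~(\ref{H}) holds with $\lambda=C\epsilon\ell$ and $\mu=C(\epsilon+\nu)$.

Under Eq.~(\ref{F2}), Eq.~(\ref{V}) holds with $V=\epsilon Z+Y$ and $\eta=C(\epsilon\ell+\nu)(\epsilon+\nu)$. If $\ell$ is a multiple of $\pi$, then $\hat K_\ell$ vanishes at all nonzero integers, so $\dot K_\ell*Z=0$. Theorem \ref{th1} now gives our main result.

\begin{theorem}\label{th2}
There are constants $c,C>0$, depending only on $g$ and $R$, with the following property. Let $1\le\ell\le c/\epsilon$, and let the forcing satisfy Eq.~(\ref{F1}) with $\nu\le c$. Then there is a change of variables $B=\Psi_t(A)$, with $|B-A|\le C(\epsilon+\nu)$ at all times, under which Eq.~(\ref{osc}) is exactly equivalent, in the disc of radius $R$, to
\begin{equation}
\dot B=\epsilon X_0(B)+N(B,t). \label{main}
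\end{equation}
The field $N$ is holomorphic for $B\in D_{3/5}$ and $|\mathrm{Im}\,t|<\ell/2$, and there $|N|\le C(\epsilon+\nu)/\ell$. If Eq.~(\ref{F2}) holds and $\ell$ is a multiple of $\pi$, then for real arguments
\begin{equation}
N=-\frac{i\epsilon}{2}\left[f_1^{[1]}+Bf_2^{[0]}+\bar Bf_2^{[2]}\right]+O\!\left(\frac{(\epsilon\ell+\nu)(\epsilon+\nu)}{\ell}\right),\qquad f^{[m]}=K_\ell*(e^{-imt}f). \label{lead}
\end{equation}
\end{theorem}

With $\ell$ proportional to $1/\epsilon$, all derivatives of $N/\epsilon$ with respect to $T_1$ are bounded uniformly in $\epsilon$ and in the forcing. No fast time is left. The explicit part of Eqs.~(\ref{main}) and (\ref{lead}) is the equation of Ref.~\cite{mtm}, with each forcing term passed through the filter $K_\ell$.

For $k_1>0$ the example stays in the domain of the theorem. On the circle $|B|=R$,
\begin{equation}
\frac{d|B|}{dt}\le-\frac{\epsilon k_1}{2}R(R^2-1)+|N|. \label{trap}
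\end{equation}
If $R\ge2$, this is negative when $(\epsilon+\nu)/(\epsilon\ell)$ is small enough. For bounded forces of any size it is negative by Eq.~(\ref{lead}), if we first take $R$ large and then $\epsilon\ell$ small. In either case a solution that starts with $|B|\le R$ obeys Eq.~(\ref{main}) for all $t\ge0$.

\emph{Convergence of the expansion.} Let the forces be bounded, and let the constants depend on this bound. Fix $\ell$. The derivation of Eq.~(\ref{phi}) remains valid for complex $\epsilon$ with $|\epsilon|\le c/\ell$. By Theorem \ref{th1}(iv), $G=\epsilon X_0+N$ is holomorphic in this disc, where it is bounded by $C/\ell$. Hence
\begin{equation}
G=\sum_{n\ge1}\epsilon^nG_n(B,t),\qquad |G_n|\le\frac{C}{\ell}\left(\frac{\ell}{c}\right)^{n}. \label{series}
\end{equation}
For $\epsilon\ell\le c/2$, truncation after $n$ terms leaves an error of at most $C\epsilon(\epsilon\ell/c)^n$, uniformly in time. By Eq.~(\ref{conv}), $n$ steps of the iteration determine $P$ through order $\epsilon^{2^n-1}$.

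The usual averaging series diverges in general, even for periodic forcing \cite{neishtadt,treschev}. There is no conflict: that series tries to remove the fast harmonics completely, while Eq.~(\ref{series}) keeps them with exponentially small weights.

\emph{Exponentially accurate averaging.} We can now discard all frequencies above any chosen $\delta$. Let $\gamma$ be a function whose Fourier transform is smooth, real and even, equals $1$ on $[-1/2,1/2]$, and is supported in $(-1,1)$. Let $G^\delta$ be the convolution of $G$ in time with $\delta\gamma(\delta t)$.

Bohr's inequality \cite{bohr} states that a bounded function $h$ with no spectrum in $(-\delta/2,\delta/2)$ satisfies $\sup|h|\le(\pi/\delta)\sup|\dot h|$. We apply it $n$ times to $G-G^\delta$, and bound $\partial_t^n(G-u)$ by Cauchy's estimate. For real $t$ and $n=\lfloor\delta\ell/2\pi\rfloor$, Stirling's formula gives
\begin{equation}
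|G-G^\delta|\le\frac{C\mu}{\ell}\,n!\left(\frac{2\pi}{\delta\ell}\right)^n\le\frac{C\mu}{\ell}\,e^{-\delta\ell/8}.
\end{equation}
The Lipschitz constant of $G$ on $D_{1/2}$ is at most $C/\ell$. Solutions of the two equations with the same initial value therefore satisfy, while they remain in that set,
\begin{equation}
|B(t)-B^\delta(t)|\le C\mu\,e^{-\delta\ell/8+C|t|/\ell}. \label{band}
\end{equation}
Taking $\ell$ proportional to $1/\epsilon$, we conclude that \emph{every bounded forcing admits an amplitude equation containing only frequencies below $\delta$, with error $O(e^{-c\delta/\epsilon})$ for times up to $c\delta/\epsilon^2$.}

If the bounded forcing is $2\pi$-periodic, we may include it in $X$, and Eq.~(\ref{phi}) gives $\mu=O(\epsilon)$. By Theorem \ref{th1}(iv), $G$ is $2\pi$-periodic, so $G^\delta$ is autonomous for $\delta=1$. This special case is Neishtadt's theorem \cite{neishtadt}.

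\emph{Two examples.} For the soft resonant forcing $f_1=\cos[(1+\alpha\epsilon)t]$, with $|\alpha\epsilon|\le1$, Eq.~(\ref{K}) gives
\[
f_1^{[1]}=\tfrac12e^{i\alpha T_1}\left[1+O\big((\alpha\epsilon\ell)^2\big)\right]+O(e^{-\ell}).
\]
We recover the standard resonant term, and the extra fast term of Ref.~\cite{mtm} is exponentially suppressed.

For a constant force $f_1=f_0$ we have $\nu=O(\epsilon)$ and $f_1^{[1]}=0$. Theorem \ref{th1}(iii) shows that $A-B$ contains the term $\frac12\epsilon f_0e^{-it}$, which shifts $x$ by $\epsilon f_0$. The asymmetry of $x(t)$ noted in Ref.~\cite{mtm} is thus carried by the change of variables.

\emph{Optimality.} For bounded forcing, Theorem \ref{th2} gives a field of size $O(\epsilon)$ in a strip of half-width $L=\ell/2$, at the cost $|B-A|=O(\epsilon L)$. We show that no construction has a cost of smaller order. Let $R,M\ge1$ and $\ln4M\le L\le1/(4M\epsilon)$, and put
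\[
\Omega=\frac{\ln4M}{L}\le1,\qquad a=\frac{\epsilon}{\Omega}\le\frac14,\qquad x(t)=2a\cos[(1+\Omega)t].
\]
This function solves Eq.~(\ref{osc}) with $f_2=0$ and $f_1=(\ddot x+x)/\epsilon-g(x,\dot x)$. The force is bounded by a constant that depends only on $g$. The amplitude is
\[
A=a(1+\Omega/2)e^{i\Omega t}-\tfrac12a\Omega\,e^{-i(2+\Omega)t}.
\]
Let $G$ be any field that is holomorphic and bounded by $M\epsilon$ for $B\in D_{3/5}$ and $|\mathrm{Im}\,t|<L$. Suppose that it has a solution with $|B-A|\le a/2$ for all real $t$. Since $M\epsilon L\le1/4$, this solution extends to the whole strip, with $|\dot B|\le M\epsilon$.

Consider the mean of $(B_1+iB_2)e^{-i\Omega t}$ over a long interval, where $B_1$ and $B_2$ are the components of $B$. Integrate by parts and move the contour down toward $\mathrm{Im}\,t=-L$. As the interval grows, the upper limit of the modulus of this mean is at most $\sqrt2M\epsilon e^{-\Omega L}/\Omega<a/2$. The corresponding mean for $A$ tends to a value larger than $a$, which is a contradiction. Hence every solution of every such amplitude equation satisfies
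\begin{equation}
\sup_t|B-A|\ge\frac{\epsilon L}{2\ln4M}. \label{lower}
\end{equation}

\section{Additive noise}
\label{sec2}

We now take $f_1=\sigma\xi(t)$ and $f_2=0$, where $\xi=\dot W$ is standard white noise. The scaling of Ref.~\cite{mtm} is $\sigma=1$. Put $\theta=\epsilon^2\sigma^2\ell$. The linear solution map is
\[
\Lambda_{t,s}A=A-\frac{i\epsilon\sigma}{2}\int_s^te^{-ir}\,dW(r).
\]
White noise violates Eq.~(\ref{F1}) at rare times, which we handle as follows.

Divide the time axis into cells of length $\ell$, with a uniformly distributed offset independent of the noise. Call a cell good if Eqs.~(\ref{F1}) and (\ref{F2}) hold inside it with $\nu/3$ in place of $\nu$. A continuous real martingale that starts at zero and has quadratic variation at most $v$ reaches the modulus $a$ with probability at most $2e^{-a^2/2v}$ \cite{ry}. Applied to the two components of the stochastic integral, this shows that a cell is bad with probability
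\begin{equation}
p_{\rm bad}\le Ce^{-c\nu^2/\theta}. \label{pbad}
\end{equation}

Define the censored noise to be $\xi$ on good cells and zero on bad ones. A window of length $\ell$ overlaps at most two cells. Composing the two maps bounds the left-hand side of Eq.~(\ref{F1}) by $2\nu/3+\nu^2/9\le\nu$, and that of Eq.~(\ref{F2}) by $\nu^2/3$. So Theorem \ref{th2} applies to every realization of the censored noise. The resulting equation is exact for the white-noise oscillator on $[0,t_{\max}]$, except on an event of probability at most
\begin{equation}
(2+t_{\max}/\ell)\,p_{\rm bad}. \label{fail}
\end{equation}
This also covers the stronger noise $\sigma\propto\epsilon^{-1/2}$ of stochastic averaging. There, if $\epsilon\ell$ is a small enough multiple of $1/\ln(1/\epsilon)$, the bound (\ref{fail}) is below any given power of $\epsilon$ for $t_{\max}$ up to any given power of $1/\epsilon$.

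The change of variables is typically much smaller than $\nu$. By the same martingale inequality, the supremum of $\|\Lambda_{t,s}-\id\|$ over one cell of the censored noise has mean square at most $C\theta$. Equation (\ref{phi}) uses only the forcing in its own window. We may therefore bound the square of the weighted supremum in Theorem \ref{th1}(ii) by a sum over cells, which gives
\begin{equation}
\left\langle\sup_z|\Psi_t(z)-z|^2\right\rangle\le C(\epsilon^2+\theta). \label{rms}
\end{equation}

The leading noise term in Eq.~(\ref{lead}) involves the censored version of the Gaussian process $\zeta_1$, where
\begin{equation}
\zeta_m(t)=\int K_\ell(t-s)e^{-ims}\,dW(s).
\end{equation}
H\"older's inequality on each cell shows that censoring changes $\zeta_m$ by $O(p_{\rm bad}^{1/4}\ell^{-1/2})$ in root mean square. The covariances are
\begin{equation}
\langle\zeta_m(t)\bar\zeta_n(t')\rangle=\int K_\ell(t-s)K_\ell(t'-s)e^{-i(m-n)s}\,ds=
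\begin{cases}(K_\ell*K_\ell)(t-t'),&m=n,\\ O(\ell^{-1}e^{-|m-n|\ell/2}),&m\ne n.\end{cases} \label{cov}
\end{equation}
The second case follows by moving the contour a distance $\ell/2$. Since $\bar\zeta_{-1}=\zeta_1$, the process $\zeta_1$ is a circular complex noise up to exponentially small covariances. In Ref.~\cite{mtm} a circular noise was introduced by replacing sines and cosines by their root mean square values. Here it comes out of the derivation.

The stationary distribution proposed in Ref.~\cite{mtm} depends only on the modulus of the amplitude. We now show that, for the moments of $B$, this symmetry holds beyond all orders in $\epsilon$. Consider the van der Pol--Duffing oscillator with $k_1,k_2>0$ and $\sigma=1$. To cover the next section too, write the force as $h\xi$, with $h=1$ or $h=x$.

We first bound the probability of large amplitudes. Put
\[
v=\dot x+\epsilon k_1(x^3/3-x),\qquad U=1+\tfrac12(x^2+v^2)+\tfrac14\epsilon k_2x^4-\epsilon xv .
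\]
Then $dv=-(x+\epsilon k_2x^3)\,dt+\epsilon h\,dW$, and the generator $\mathcal L$ gives
\[
\mathcal LU=-\epsilon k_1(x^3/3-x)(x+\epsilon k_2x^3-\epsilon v)-\epsilon v^2+\epsilon x^2+\epsilon^2k_2x^4+\tfrac12\epsilon^2h^2 .
\]
The mixed term is at most $\frac12\epsilon v^2+C\epsilon^3(1+x^6)$. For small $\epsilon$, its $x^6$ part is absorbed by $-\frac13\epsilon^2k_1k_2x^6$. Hence $\mathcal LU\le\epsilon(C-cU)$. The rate of quadratic variation of $U$ is $\epsilon^2h^2(v-\epsilon x)^2\le C\epsilon^2U^2$. If $j$ is a small enough multiple of $1/\epsilon$, It\^o's formula gives
\[
\mathcal LU^j\le cj\epsilon\,U^{j-1}(C_1-U)\le\tfrac12cj\epsilon\left[(2C_1)^j-U^j\right].
\]
By the standard Lyapunov argument \cite{khasbook}, there is no explosion, stationary states exist, and each of them has $\langle U^j\rangle\le(2C_1)^j$. Choose $R\ge2$, independent of $\epsilon$, so that $U\le4C_1$ implies $|A|\le R$. Markov's inequality yields
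\begin{equation}
\mathrm{Prob}(|A|>R)\le2^{-j}\le e^{-c/\epsilon}. \label{tail}
\end{equation}

Take a stationary solution of the white-noise equation, and choose the offset of the cells independently of it. Define $B(t)=\Psi_t(A(t))$ if $A(t)\in D_{1/2}$, and $B(t)=0$ otherwise. Shifting the solution and the forcing by a time $s$ replaces $A(t)$ by $e^{is}A(t+s)$. The field $X_0$ commutes with rotations and the norms that define good cells are invariant under them, so by Theorem \ref{th1}(iv) the same rule holds for $B$. Therefore $e^{it}B(t)$ is stationary, and
\[
\langle B^m\bar B^n\rangle(t)=\Gamma_{mn}e^{-ikt},\qquad k=m-n .
\]

Let $\mathcal G$ be the event that $|A(0)|\le R$ and all cells meeting $[-\ell,\ell]$ are good. On $\mathcal G$, Eq.~(\ref{Hdef}) continues $B^m\bar B^n$ to the square $|t|,|y|<\ell$ as the holomorphic function $(B_1+iB_2)^m(B_1-iB_2)^n$. Its modulus is at most $C^{m+n}$.

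For $k\ne0$, multiply $B^m\bar B^n$ by $e^{ikt-t^2/\ell}$ and integrate over $|t|\le\ell/2$. The mean of this integral has modulus at least $c\sqrt\ell\,|\Gamma_{mn}|$. On $\mathcal G$, replace the segment by the other three sides of the rectangle that reaches $y=\mathrm{sgn}(k)\ell/4$. On these sides $|e^{ik\tau-\tau^2/\ell}|\le e^{-3\ell/16}$. Off $\mathcal G$, use $|B|\le R+1$ on the real segment. The result is
\begin{equation}
|\Gamma_{mn}|\le C^{m+n}\left[\sqrt\ell\,e^{-3\ell/16}+3p_{\rm bad}+\mathrm{Prob}(|A|>R)\right]. \label{mom}
\end{equation}
Combining Eqs.~(\ref{trap}), (\ref{pbad})--(\ref{rms}), (\ref{tail}) and (\ref{mom}), we obtain the following statement.

\begin{theorem}\label{th3}
Let $\sigma=1$, $\ell=c_1/\epsilon$ and $\nu=c_2$, where $c_1$ and $c_2/c_1$ are small enough constants. Let $\epsilon$ be small.

(i) Outside an event of probability at most $Ce^{-c/\epsilon}$, the white-noise oscillator is exactly equivalent to Eq.~(\ref{main}), in the disc of radius $R$, for $0\le t\le e^{c/\epsilon}$. At each time the root mean square size of $\Psi_t-\id$ is $O(\sqrt\epsilon)$. For the van der Pol--Duffing oscillator with $k_1>0$ and $R\ge2$, the solutions of Eq.~(\ref{main}) that start in the disc remain in it.

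(ii) For the van der Pol--Duffing oscillator with $k_1,k_2>0$, and $R$ as in Eq.~(\ref{tail}), every stationary state satisfies
\[
|\langle B^m\bar B^n\rangle|\le C^{m+n}e^{-c/\epsilon}\qquad\text{for all } m\ne n .
\]
\end{theorem}

\section{Multiplicative noise}
\label{sec3}

We turn to $f_1=0$ and $f_2=\sigma\xi(t)$. The only estimate that needs a new proof is that for a single cell. Let $s_0$ be the left end of the cell and write $M_t=M_{t,s_0}$. In the It\^o sense,
\[
dM_t=\epsilon\sigma J(t)M_t\,dW,\qquad J(t)A=-\frac i2(A+\bar Ae^{-2it}),\qquad\|J(t)\|\le1 .
\]
Stop the process when $\|M_t-I\|$ reaches a level $a\le1/2$. Up to that time, the entries of $M_t-I$ are martingales with quadratic variation at most $C\theta$. The entries of
\[
M_t-I-(Y_t-Y_{s_0})=\epsilon\sigma\int_{s_0}^tJ(r)(M_r-I)\,dW(r)
\]
are martingales with quadratic variation at most $C\theta a^2$. We apply the martingale inequality to the first matrix at level $a$ and to the second at level $a^2$. Except with probability $Ce^{-ca^2/\theta}$, the process is not stopped, and the two matrices have norms at most $a$ and $a^2$ throughout the cell. In that case, for $s$ and $t$ in the cell,
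\[
M_{t,s}-I=(M_t-M_s)M_s^{-1}=O(a),\qquad M_{t,s}-I-Y_t+Y_s=O(a^2).
\]
Taking $a$ to be a small multiple of $\nu$ proves Eq.~(\ref{pbad}). The same tail bound at the other levels $a$ gives Eq.~(\ref{rms}), because the censored maps never differ from the identity by more than $\nu$. The rest of Sec.~\ref{sec2} already includes the case $h=x$.

\begin{theorem}
Theorem \ref{th3} also holds for the multiplicative force $x\xi(t)$.
\end{theorem}

For $\ell$ a multiple of $\pi$, and up to censoring and the remainder in Eq.~(\ref{lead}), the amplitude equation of the van der Pol--Duffing oscillator is
\begin{equation}
\frac{dB}{dT_1}=\frac{k_1}{2}B(1-|B|^2)+\frac{3ik_2}{2}B|B|^2-\frac{i\sigma}{2}\left[B\,\zeta_0+\bar B\,\zeta_2\right].
\end{equation}
The real noise $\zeta_0$ acts only on the phase. By Eq.~(\ref{cov}), $\zeta_2$ is circular and uncorrelated with $\zeta_0$, up to exponentially small terms. One physical noise thus produces three real noises. This structure is known from stochastic averaging as a limit in law \cite{bax}. Here the three noises are explicit analytic functions computed from the given realization of $\xi$, and they form the leading term of an exact equation.

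\section{Conclusions}
\label{sec4}

We have shown that the fast time can be eliminated from a forced weakly nonlinear oscillator with no error, whatever the structure of the forcing. The hypothesis is a bound on the motion over one window of time, and a bound of this kind is necessary. For bounded forcing the resulting equation has a convergent expansion, attains the optimal balance between slowness and closeness to the usual amplitude, and yields exponentially accurate averaging without periodicity. For additive and multiplicative white noise it holds path by path over exponentially long times.

The method has limits. It needs analyticity in the state variables, and we have not optimized the constants. The change of variables uses the forcing on both sides of the present time, so in the stochastic case Eq.~(\ref{main}) is a random ordinary differential equation and not a Markov diffusion. Accordingly, we have proved the rotational symmetry of the stationary moments, but we have not obtained a new closed formula for the distribution of the modulus.

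\begin{thebibliography}{99}

\bibitem{nayfeh} A.~H. Nayfeh, \emph{Perturbation Methods} (Wiley, New York, 1973).

\bibitem{svm} J.~A. Sanders, F. Verhulst, and J. Murdock, \emph{Averaging Methods in Nonlinear Dynamical Systems}, 2nd ed. (Springer, New York, 2007).

\bibitem{mtm} C. Mayol, R. Toral, and C.~R. Mirasso, \emph{On the derivation of amplitude equations for nonlinear oscillators subject to arbitrary forcing}, arXiv:cond-mat/0312077.

\bibitem{neishtadt} A.~I. Neishtadt, J. Appl. Math. Mech. \textbf{48}, 133 (1984).

\bibitem{simo} C. Sim\'o, \emph{Averaging under fast quasiperiodic forcing}, in \emph{Hamiltonian Mechanics}, edited by J. Seimenis (Plenum, New York, 1994).

\bibitem{treschev} D. Treschev, \emph{Continuous averaging in dynamical systems}, arXiv:math/0304459.

\bibitem{kp} S. Kuksin and J. P\"oschel, \emph{On the inclusion of analytic symplectic maps in analytic Hamiltonian flows and its applications}, in \emph{Seminar on Dynamical Systems} (Birkh\"auser, Basel, 1994).

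\bibitem{pt} A.~V. Pronin and D.~V. Treschev, Regul. Chaotic Dyn. \textbf{2}, no.~2, 14 (1997).

\bibitem{gz} A. Giorgilli and E. Zehnder, Z. Angew. Math. Phys. \textbf{43}, 827 (1992).

\bibitem{fw} A. Fortunati and S. Wiggins, arXiv:1311.6290.

\bibitem{khas} R.~Z. Khasminskii, Kybernetika \textbf{4}, 260 (1968).

\bibitem{bax} P.~H. Baxendale, Stochastic Process. Appl. \textbf{113}, 235 (2004).

\bibitem{hk} G. Huang and S.~B. Kuksin, \emph{Averaging and mixing for stochastic perturbations of linear conservative systems}, Russian Math. Surveys \textbf{78} (2023).

\bibitem{xz} L. Xie and X. Zhang, \emph{Uniform-in-time diffusion approximations for multiscale stochastic systems}, arXiv:2604.00692.

\bibitem{ai} L. Arnold and P. Imkeller, Probab. Theory Relat. Fields \textbf{110}, 559 (1998).

\bibitem{roberts} A.~J. Roberts, Physica A \textbf{387}, 12 (2008).

\bibitem{gv} V. Gelfreich and A. Vieiro, arXiv:2411.03188; \emph{Discrete averaging for discrete time dynamical systems}, arXiv:2603.10737.

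\bibitem{kiran} N. Kiran, \emph{Denoising-induced recovery of effective dynamics}, arXiv:2611.19516.

\bibitem{webster} S.~M. Webster, Math. Z. \textbf{201}, 303 (1989).

\bibitem{forstneric} F. Forstneri\v{c}, Acta Math. \textbf{191}, 143 (2003).

\bibitem{bohr} L. H\"ormander, \emph{A new proof and a generalization of an inequality of Bohr}, Math. Scand. \textbf{2}, 33 (1954).

\bibitem{ry} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed. (Springer, Berlin, 1999), Chap.~IV.

\bibitem{khasbook} R. Khasminskii, \emph{Stochastic Stability of Differential Equations}, 2nd ed. (Springer, Berlin, 2012), Chap.~3.

\end{thebibliography}

\end{document}
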